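# Vanishing Drude Fraction and Mid-Gap Absorption of a Few Holes in the Two-Dimensional Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the optical conductivity of the square-lattice Hubbard model with $M\le (U/t)^{1/6}$ holes at strong coupling. On all sufficiently large tori, the Drude weight is at most a fraction $CM^3(t/U)\ln^2(U/t)$ of its bare value $t\delta$. In the strong-coupling scaling limit at fixed $M$, it vanishes faster than any power of the doping $\delta$. The weight below the upper-Hubbard band remains $t\delta$ in this limit, and it forms an incoherent band at frequencies of order $\sqrt{tJ}$.

KEYWORDS: Hubbard model, Mott insulator, Drude weight, mid-gap absorption, Nagaoka polaron, rigorous bounds

---

How a Mott insulator begins to conduct when holes are added is a long-standing question [1]. Doping transfers optical weight to frequencies below the gap. For the two-dimensional (2D) Hubbard model, it is unsettled how much of this weight is coherent.

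Exact diagonalization has given conflicting answers. Dagotto *et al.* [2] found a Drude weight $D\propto\delta$. Nakano and Imada [3] optimized the boundary condition of the $4\times4$ cluster and found a suppressed $D$ with large mid-gap absorption. They read this as $D\propto\delta^2$, or a dynamical exponent $z=4$, as in the $t$-$J$ model [4]. Clusters of up to 20 sites were later taken to support both the linear law [5] and the quadratic law [6]. The decisive data points contain two holes, and the origin of the mid-gap band is still being studied [7]. On the rigorous side, Grover [8] recently proved a charge gap and insensitivity to flux at half filling.

Here we prove the suppression and the incoherence for the doped model at large $U$, without a restriction to small clusters. The mechanism is the ferromagnetic polaron [9,10]. Such polarons have long been expected to be heavy, and the analogous statement is a theorem for the Fröhlich polaron [11]. Our argument needs no knowledge of the shape or spin of the polarons, or of whether the holes bind.

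We consider
$$H=-\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})+UN_d,\qquad N_d=\sum_xq_x,\qquad q_x=n_{x\uparrow}n_{x\downarrow},$$
on an $L\times L$ torus with $L$ even and arbitrary boundary twists. We set $t=1$ and $J=4/U$. There are $N_s=L^2$ sites and $N_s-M$ electrons, so $\delta=M/N_s$.

Let $H(a)$ be obtained by multiplying hops in the direction $\pm e_1$ by $e^{\mp ia}$, and put $j=H'(0)$. Let $|0\rangle$ be a ground state, with energy $E$. In case of degeneracy we take an eigenvector of $j$ compressed to the ground space. With $\omega_n=E_n-E$ and $j_n=\langle n|j|0\rangle$, the Drude weight and the integrated weight are, in the normalization of Ref. 3,
$$N_sD=\tfrac12\langle H''(0)\rangle-\sum_{\omega_n>0}\frac{|j_n|^2}{\omega_n},\qquad N(\omega)=D+\frac1{N_s}\sum_{0<\omega_n\le\omega}\frac{|j_n|^2}{\omega_n}.$$
The effective carrier density is $N_{\rm eff}=N(U/2)$. We define
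$$\delta_*=M^{-2}U^{-1/2},\qquad \omega_*=U^{-1/2}.$$

**Theorem 1.** *There are positive constants $U_0,C,c$ such that, if $U\ge U_0$, $1\le M\le U^{1/6}$ and $\delta\le c\delta_*$, then*
$$D\le C\delta\left[e^{-c\sqrt{\delta_*/\delta}}+\frac{M^3\ln^2U}{U}\right].\tag{1}$$
*There is no upper restriction on $L$.*

**Theorem 2.** *Fix $s>0$ and assume in addition $L\le U^s$. With constants depending on $s$, for $0<\omega\le U/2$,*
$$|N(\omega)/\delta-1|\le C\,(U^{-1/2}+M\omega_*/\omega).\tag{2}$$
*If the twist minimizes the energy and $v=M^3/U+M^4\omega/\omega_*\le1/2$, then also*
$$N(\omega)\le C\delta\left[e^{-c\sqrt{\delta_*/\delta}}+v\ln^2v\right].\tag{3}$$

To compare with Refs. 3 and 6, fix $M$, for example $M=2$, and let $U\to\infty$ with $\delta/\delta_*\to\zeta$. Then $N_{\rm eff}/\delta_*\to\zeta$, as strong-coupling sum rules suggest [12]. For small $\zeta$, however,
$$\limsup D/\delta_*\le C\zeta e^{-c/\sqrt\zeta},$$
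which vanishes faster than $\zeta^2$ or any other power. If $\zeta=0$, with $L\le U^s$ and the optimal twist, the fraction of $N_{\rm eff}$ outside $[\omega_*/A,A\omega_*]$ is asymptotically $O(A^{-1}\ln^2A)$ for large $A$. The sub-gap weight is then entirely incoherent.

We turn to the proof. Distances are measured in the maximum norm. Constants do not depend on $U$, $M$, $L$ or the twist, and $o(1)$ refers to $U\to\infty$. The hypotheses imply $L\ge U^{1/4}$.

We start from a variational form of Kohn's formula [13]. For a smooth unitary family $\mathcal W(a)$, put $\hat H(a)=\mathcal WH(a)\mathcal W^\dagger$ and $\Gamma=\mathcal W'(0)\mathcal W(0)^\dagger$. In the basis $\mathcal W(0)|n\rangle$, write $\hat K=\frac12\hat H''(0)_{00}$, $\hat j_n=\hat H'(0)_{n0}$ and $\Gamma_n=\Gamma_{n0}$. Differentiating twice gives
$$j_n=\hat j_n+\omega_n\Gamma_n,\qquad N_sD=\hat K-\sum_{\omega_n>0}\frac{|\hat j_n|^2}{\omega_n}\le\hat K.\tag{4}$$
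At a minimizing twist, $\hat K\ge0$ for every $\mathcal W$, and choosing $\Gamma_n=j_n/\omega_n$ shows that $D\ge0$. Put $\gamma^2=\sum_{0<\omega_n\le U/2}|\Gamma_n|^2$. For $\omega\le U/2$, eq. (4) and the Schwarz inequality give
$$|N_sN(\omega)-\hat K|\le\omega^{-1}\sum_n|\hat j_n|^2+2\omega\gamma^2,\tag{5}$$
$$N_sN(\omega)\le2\hat K+2\omega\gamma^2\qquad\text{if }D\ge0.\tag{6}$$

As in Leggett's bound on the superfluid fraction [14], we shall move the phase gradient to places that the carriers avoid. Here those places depend on the quantum state of the spins.

First we eliminate double occupancy. Let $P$ project on $N_d=0$, and put $\bar n_x=1-n_x$. For a bond $e=(x,y)$, let $V_e$ be the projected hopping operator, including its twist, that moves a hole from $x$ to $y$. Define $T=\sum_eT_e$, where
$$T_e=\bar n_x+\bar n_y-V_e-V_e^\dagger=(\bar n_y-V_e)^\dagger(\bar n_y-V_e)+\bar n_x\bar n_y.\tag{7}$$
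Tile the torus by disjoint $2\times2$ *plaquettes*. The letter $Z$ denotes a square of plaquettes with side $r_Z<L/2$, and $S_{xy}$ is the singlet projector on a bond. A *circuit* is a product of layers of charge-conserving unitaries (gates), with disjoint supports in each layer.

**Lemma 1.** *There is a circuit $W$, enlarging supports by at most $CL^{1/2}$, such that $\|(1-P)W|0\rangle\|\le L^{-100}$ and*
$$H_{\rm eff}=PWHW^\dagger P=-4M+T+J\sum_Zh_Z,\qquad \sup_x\sum_{Z\ni x}r_Z^{20}\|h_Z\|\le C.\tag{8}$$
*Each $h_Z$ is Hermitian, is supported in $Z$, and conserves charge. The restrictions $h_Z^0$ to states with no hole in $Z$ are the bond terms $-S_{xy}$, up to corrections for which the supremum in (8) is $o(1)$.*

*Proof.* We follow the usual expansion [15] by spectral filtering and a Newton iteration. These two tools are familiar from stability proofs for gapped systems [16].

*Step 1.* Decompose the part of the Hamiltonian that changes $N_d$ into local terms $y$ with $[N_d,y]=my$, $m\ne0$. The generator $\sum y/(mU)$ cancels them at first order. We exponentiate its local anti-Hermitian terms separately, in a bounded number of layers. After $l$ repetitions we have a circuit $W_0$ of bounded range with
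$$H_1=W_0HW_0^\dagger=UN_d+Y_0+Y_1.\tag{9}$$
The terms of $Y_0$ are $O(1)$ and commute with $N_d$. Those of $Y_1$ are $O(U^{-l})$ and change $N_d$.

Using layers alters the generator at order $U^{-2}$. The commutator of that alteration with $UN_d$ has no diagonal part. Hence $PY_0P$ is the standard $t$-$J$ Hamiltonian with three-site terms, up to local terms $O(U^{-2})$. We take $l=2$.

*Step 2.* Let $E(N)$ be the lowest energy with $N$ electrons. Averaging over the trial vectors obtained by applying $c_{x\sigma}$ to a ground state gives $E(N-1)\le E(N)+4$. Grover's theorem [8] allows complex hopping and states, for $U>8(1+\sqrt2)$ and $m\ge0$,
$$E(N_s-m)+mU/2-E(N_s)\ge m\sqrt{(U/2-4)^2-32}.$$
Consequently $E-E(N_s-M-2)\le9M+10<U/2$ for large $U$.

Put $\Delta_x=c_{x\downarrow}c_{x\uparrow}$ and $\mathcal LO=[H_1,O]/U+O$. Take a smooth $f$ supported in $[-\frac12,\frac12]$ and equal to 1 near zero. The operator $f(\mathcal L)\Delta_x$ removes two electrons and lowers the energy by at least $U/2$, so it annihilates $\xi=W_0|0\rangle$. With $g(u)=(1-f(u))/u^3$, it follows that
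$$q_x\xi=B_x\xi,\qquad B_x=\Delta_x^\dagger\,g(\mathcal L)\mathcal L^3\Delta_x.$$

By (9), $\mathcal L^3\Delta_x$ has bounded range and norm $O(U^{-3})$. The Fourier transform of $g$ is bounded and decays faster than any power. The Lieb–Robinson bound [17] for $H_1/U$ therefore gives $\|B_x\|\le CU^{-3}$. It also shows that, for every $m$, $B_x$ can be localized within distance $r'$ of $x$ with error $C_mU^{-3}r'^{-m}$.

*Step 3.* Put $\alpha=240$. Call a unit vector $\xi$ *clean at scale $r$* if $q_x\xi=B_x\xi$ for all $x$, where the $B_x$ conserve charge and

- $\|B_x\|\le\epsilon=r^{-\alpha}$;
- for every $r'\ge r$, $B_x$ can be localized within distance $r'$ of $x$ with error $r^\alpha r'^{-3\alpha}$.

By Step 2, $W_0|0\rangle$ is clean at scale $r_0=U^{1/96}$. We show how to pass from scale $r$ to $r^{3/2}$.

Let $b_y$ be a charge-conserving localization of $B_y$ at radius $r$, so $\|B_y-b_y\|\le\epsilon^2$. Order the sites. Let $P_y=\prod_{|z-y|\le r}(1-q_z)$, and let $P_y^<$ be the same product restricted to $z<y$. Define
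$$C_y=P_y^<b_yP_y,\qquad A=\sum_y(C_y^\dagger-C_y).$$
Group the terms of $A$ into blocks of side of order $r$ and exponentiate each block. This gives a circuit $G$ of bounded depth whose gates are within $Cr^2\epsilon$ of the identity. Up to an operator of range $Cr$ and norm $Cr^4\epsilon^2$,
$$G^\dagger q_xG=q_x-\sum_{|y-x|\le r}(q_xC_y+C_y^\dagger q_x).\tag{10}$$

Apply (10) to $\xi$. If $\|O\|\le C\epsilon$, then $Oq_z$ acts on $\xi$ as $OB_z$, which has norm $O(\epsilon^2)$. With errors of this size we can therefore drop $C_y^\dagger q_x$, drop $P_y$ from $C_y$, and replace $b_y$ by $B_y$ and then by $q_y$. What remains is
$$q_x-\sum_{|y-x|\le r}q_xq_yP_y^<.$$

This function of the $q$'s is bounded by $Cr^2$. It vanishes if all doublons within $2r$ of $x$ are within $r$ of each other, because then only the first doublon contributes to the sum. It is thus a sum of $O(r^4)$ terms $f_{yz}q_zq_y$ with $|y-z|>r$ and $\|f_{yz}\|\le Cr^2$. For these terms,
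$$q_zq_y\xi=[\,q_z(B_y-b_y)+b_yB_z\,]\xi.$$

Altogether, $G^\dagger q_xG$ acts on $\xi$ as an operator $O_0+\sum_zO_zB_z$ of norm at most $Cr^6\epsilon^2$. The sites $z$ and the supports of the $O$'s lie within $Cr$ of $x$, and $\sum_z\|O_z\|\le Cr^6$. Conjugating by $G$ gives the new $B_x$ for $G\xi$. Its localization error at $r'\ge r^{3/2}$ is at most $Cr^{6+\alpha}r'^{-3\alpha}$. Hence $G\xi$ is clean at scale $r^{3/2}$.

We stop when $r\ge L^{1/2}$. Then $\|q_xW|0\rangle\|\le L^{-120}$, which gives the first assertion. The step at scale $r$ changes each local term of the Hamiltonian by at most $CUr^{2-\alpha}$, with range $Cr$. The total contribution to the supremum in (8) is at most $CU^2r_0^{24-\alpha}=CU^{-1/4}$. ∎

Let $\varphi$ be the normalized vector $PW|0\rangle$. Then
$$H_{\rm eff}\ge E,\qquad\|(H_{\rm eff}-E)\varphi\|\le L^{-90}.\tag{11}$$

Next we describe the spins by commuting variables. For a plaquette $p$, let $\beta_p$ project on states in which its electrons do not have maximal total spin. A *configuration* $\kappa$ specifies the hole positions $x^1,\dots,x^M$ and all $\beta_p$. Let $\Pi_\kappa$ be its projector.

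Two small constants $\epsilon_0$ and $\lambda$ will be fixed below. Let $b$ be the largest even integer with $b^2\le\epsilon_0/(M\sqrt J)$. For $3\le k\le\lambda^{-1}\ln U$, put
$$n_0=(Jb^4)^{-1},\qquad n_1=\lceil e^3n_0\rceil,\qquad R=8n_1kb,$$
and assume $L\ge5R$. Since $M\le U^{1/6}$,
$$b^2\ge cU^{1/3},\qquad n_1\asymp M^2,\qquad R\asymp kM^{3/2}U^{1/4},\qquad JMn_1^2k^4=o(1).\tag{12}$$

Divide the torus into rectangular *cells* $Q$, made of plaquettes, with sides between $b$ and $2b$ and centers $z_Q$. Let $\nu_Q$ be the mean of $\beta_p$ over $Q$. Put $\theta=1/40$. Let $\chi_m(\nu)$ equal 1 for $\nu\le m\theta$, equal 0 for $\nu\ge(m+1)\theta$, and be linear in between. Let $\mathcal M$ be the number of holes in cells with $\nu_Q>\theta$. The nearly ferromagnetic cells close to the holes are counted by
$$\mathcal N=\sum_Q\eta_Q\,\chi_3(\nu_Q),\qquad\eta_Q=\max_ie^{-|x^i-z_Q|/R}.$$

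For a vector $\xi$ and $\kappa\ne\kappa'$, put $w(\kappa,\kappa')=|\langle\Pi_\kappa\xi,T\Pi_{\kappa'}\xi\rangle|$. This is at most $\|\Pi_\kappa\xi\|\|\Pi_{\kappa'}\xi\|$. It vanishes unless one hole hops and $\beta$ changes at most on the plaquettes touching that bond. Each hole has a bounded number of such moves.

**Lemma 2.** *The sum of $w(\kappa,\kappa')$ over pairs with different $\beta$ is at most $C\langle\xi,T\xi\rangle$. Moreover, $\mathcal M\le Cb^2T$.*

*Proof.* Let $X$ be one plaquette or two adjacent ones, and let $T_X=\sum_{e\subset X}T_e$. By (7), the norm of a component of a null vector of $T_X$ is unchanged when a hole is moved, and it vanishes if two holes are adjacent. Null vectors therefore have at most one hole in $X$. With one hole, Nagaoka's theorem [9] says that the electrons in $X$ have maximal spin. Tasaki's form of the theorem allows on-site potentials, and its connectivity condition holds for $2\times2$ and $2\times4$ rectangles.

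Up to a gauge transformation, $T_X$ is a fixed finite matrix. Hence the projector $P_X^\perp$ on the complement of its kernel satisfies $P_X^\perp\le CT_X$. A block of $V_e$ that changes $\beta$ annihilates this kernel, and so does its adjoint. Summing over the finitely many local configurations, the outside variables and the bonds proves the first claim.

The same argument gives $\bar n_{x'}\beta_p\le CT_X$ when $x'$ lies in or next to $p$. For $x$ and $p$ in one cell, go from $x$ toward $p$, first horizontally and then vertically, and stop at the first such $x'$. Along this path $V_e$ commutes with $\beta_p$, so (7) gives
$$\|\bar n_x\beta_p\xi\|\le\|\bar n_{x'}\beta_p\xi\|+\sum_{e\in{\rm path}}\|T_e^{1/2}\xi\|.$$
The paths have length at most $4b$, and each bond lies on at most $Cb^3$ of them. Squaring, summing over $x$ and averaging over $p$ gives $\sum_Q\sum_{x\in Q}\bar n_x\nu_Q\le Cb^2T$. ∎

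**Lemma 3.** *With $C_0$ independent of $\epsilon_0$, for large $U$,*
$$H_{\rm eff}-E\ge T+\tfrac1{20}Jb^2\mathcal N-C_0M\sqrt J.\tag{13}$$

*Proof.* Let $E^0$ be the ground energy of the spin Hamiltonian $H^0=\sum_Zh^0_Z$. In its ground state, replace a square of side $\ell\asymp M^{1/2}J^{-1/4}$ by polarized electrons, with $M$ holes in the lowest Dirichlet orbitals. This costs at most $CM^2/\ell^2$ in $T$ and $CJ\ell^2$ in exchange. Thus
$$E\le-4M+JE^0+CM\sqrt J.\tag{14}$$

Now take any state of the spin system and fixed weights $0\le\eta_Q\le1$. Put $\vartheta_Q=\sqrt{\eta_Q}\,\chi_4(\nu_Q)$, and measure each cell with the Kraus operators $\sin\vartheta_Q$ and $\cos\vartheta_Q$. One measurement changes $h_Z^0$ in norm by at most
$$\tfrac12\|[\vartheta_Q,[\vartheta_Q,h_Z^0]]\|\le C\eta_Qr_Z^4b^{-4}\|h_Z\|,$$
and only if $Z$ meets $Q$. The measurement maps commute and are contractions, so the total cost is at most $Cb^{-2}\sum_Q\eta_Q$.

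Replace every cell with outcome "sin" by a Néel state. Before replacement, such a cell has $\nu_Q\le1/8$. Furthermore,
$$\sum_{\langle xy\rangle\subset Q}S_{xy}\le(\nu_Q+\tfrac34)|Q|.$$
Indeed, the bonds inside a plaquette contribute at most $4\beta_p$. Each site has two other bonds, and two singlet projectors sharing a site sum to at most $3/2$.

The Néel state gives $|Q|-O(b)$ for the same sum. Terms crossing the boundary of $Q$ contribute $O(b)$, and the corrections in Lemma 1 contribute $o(b^2)$. Each replacement therefore gains at least $b^2/10$. The final energy is at least $E^0$, and $\sin^2\vartheta_Q\ge\frac12\eta_Q\chi_3(\nu_Q)$. We conclude that
$$H^0-E^0\ge\frac{b^2}{20}\sum_Q\eta_Q\chi_3(\nu_Q)-\frac C{b^2}\sum_Q\eta_Q.\tag{15}$$

In the doped system, the parts of the $h_Z$ acting on states with a hole in $Z$ sum to an operator of norm at most $CM$. The other parts preserve the hole positions. Fix these positions, place auxiliary up spins on them, and apply (15). The auxiliary spins change both the exchange sum and $b^2\mathcal N$ by at most $CM$. Finally, $\sum_Q\eta_Q\le CMn_1^2k^2$, so $Jb^{-2}\sum_Q\eta_Q=o(M\sqrt J)$ by (12). Subtracting (14) proves (13). ∎

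By Lemmas 2 and 3, we can fix $\epsilon_0$ so small that, for some $c_1>0$,
$$H_{\rm eff}-E\ge\tfrac12T+c_1b^{-2}\left(\mathcal M+\mathcal N/n_0-\tfrac14\right).\tag{16}$$
Equations (11) and (13) also give
$$\langle T\rangle_\varphi\le CM\sqrt J,\qquad\langle\mathcal N\rangle_\varphi\le CM^2.\tag{17}$$

We strengthen this to an exponential estimate by Agmon's method [18]. Put $g_Q=\chi_1(\nu_Q)$ and
$$d(x)=\min_Q\big(|x-z_Q|/b+2k(1-g_Q)-2\big)_+,$$
$$\Lambda=\lambda\min\big\{k,\ \max_id(x^i)+k\ln_+(\mathcal N/n_0)\big\}.$$
The function $d$ vanishes on, and next to, every cell with $\nu_Q\le\theta$. Only cells with $|x-z_Q|\le(2k+1)b$ affect $d(x)$. Call a configuration *regular* if $\Lambda<\lambda k$.

For a real function $f$ of configurations, let ${\rm osc}_Zf$ be its maximum minus its minimum, with the variables outside $Z$ and the number $M_Z$ of holes in $Z$ held fixed. On each such block, $\|[f,O]\|\le({\rm osc}_Zf)\|O\|$.

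**Lemma 4.** *For small fixed $\lambda$, irregular configurations have probability at most $Ce^{-2\lambda k}$ in $\varphi$.*

*Proof.* Put $\xi=e^\Lambda\varphi$. By (11) and $e^\Lambda\le U$,
$$\langle\xi,[\cosh({\rm ad}\,\Lambda)H_{\rm eff}-E]\xi\rangle={\rm Re}\langle e^{2\Lambda}\varphi,(H_{\rm eff}-E)\varphi\rangle\le b^{-2}.$$
We bound the three contributions to $(\cosh{\rm ad}\,\Lambda-1)H_{\rm eff}$.

A hop preserving $\beta$ changes $d(x^i)$ by at most $1/b$. It does so only if the hole is counted in $\mathcal M$ both before and after the hop. It changes $\ln_+(\mathcal N/n_0)$ by at most $1/R$. Since $Mk^2/R^2\le b^{-2}$, these hops contribute at most $C\lambda^2b^{-2}\langle\xi,(\mathcal M+1)\xi\rangle$ in modulus.

A hop changing $\beta$ changes $\Lambda$ by at most $Ck/b=o(1)$. By Lemma 2, these hops contribute $o(1)\langle\xi,T\xi\rangle$.

For the exchange terms,
$${\rm osc}_Z\Lambda\le\frac{Cr_Z}b\,1_{M_Z>0}+\frac{Ckr_Z^2}{b^2}\max_ie^{-{\rm dist}(x^i,Z)/R}.$$
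We also have $\exp({\rm osc}_Z\Lambda)\le Cr_Z^{12}$. For $r_Z\le\sqrt b$ this holds because the oscillation is $o(1)$, and otherwise because $e^{\lambda k}\le U\le Cb^6$. Using $\cosh u-1\le u^2e^u$ for $u\ge0$, with (8) and (12), their contribution is at most
$$CJM(b^{-2}+k^2R^2b^{-4})\|\xi\|^2=o(b^{-2})\|\xi\|^2.$$

For small $\lambda$ and large $U$, eq. (16) now gives
$$\langle\xi,(\tfrac78\mathcal M+\mathcal N/n_0-\tfrac12)\xi\rangle\le C.$$
Where $\Lambda>0$, either $\mathcal M\ge1$ or $\mathcal N>n_0$, so the bracket is at least $3/8$. Where $\Lambda=0$, $\xi$ equals $\varphi$. Hence $\|e^\Lambda\varphi\|\le C$. ∎

We can now construct a coordinate that stays constant while a hole moves inside its polaron. Extend the configuration periodically to the plane. Let $\mathcal B_Q$ be the square with center $z_Q$ and radius $2kb\,g_Q$. Define
$$u(x)=\sup\Big\{y_1-2\sum_{i=0}^m{\rm dist}(\mathcal B_i,\mathcal B_{i+1})\Big\}.\tag{18}$$
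The supremum is over $y\in\mathbb R^2$ and chains with $0\le m\le n_1$. Here $\mathcal B_0=\{x\}$, $\mathcal B_{m+1}=\{y\}$, and $\mathcal B_1,\dots,\mathcal B_m$ are the squares of distinct cells. This function has three properties.

(a) *The difference $u(x)-x_1$ is periodic and lies in $[0,R]$. Only cells with $|z_Q-x|\le R$ affect it.* The empty chain gives the value $x_1$. A chain with total gap length $\ell$ has value at most $x_1+4n_1kb-\ell$. Only chains with $\ell\le4n_1kb$ can compete, and they stay within $R$ of $x$.

(b) *We have $|u(x)-u(x')|\le2|x-x'|$, and changing one $\beta_p$ changes $u(x)$ by at most $Ck/b$.* The first bound holds for every chain. For the second, one radius changes by at most $Ck/b$. Since $L\ge5R$, that cell occurs at most once in a competing chain.

(c) *In a regular configuration, $u(x)=u(x')$ whenever $x$ carries a hole and $x'$ is a neighbor of $x$.* Since $d(x)<k$, some cell satisfies $|x-z_Q|<2kb\,g_Q-(k-2)b$. Both sites then lie in $\mathcal B_Q$. Since $\mathcal N<en_0$, at most $n_1$ cells within $2R$ of $x$ have positive radius. Take a competing chain from either site and delete its squares of zero radius. If it contains $\mathcal B_Q$, start it there, and otherwise put $\mathcal B_Q$ in front. The new chain is admissible for the other site, and its value is no smaller.

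*Proof of Theorem 1.* For a charge-conserving operator supported in a square of side less than $L/2$, define its twist by $O(a)=e^{-iaX}Oe^{iaX}$, where $X=\sum x_1n_x$ over that square. Twist $W$ gate by gate. Each term of $H$, together with all gates that affect it, fits in such a square. Therefore $W(a)H(a)W(a)^\dagger$ is the termwise twist of $WHW^\dagger$.

In (4) choose
$$\mathcal W(a)=e^{iaF}W(a),\qquad F=\sum_i\big[u(x^i)-x_1^i\big],$$
with $F=0$ outside the range of $P$. A matrix element of a local term of $H_{\rm eff}$ acquires the phase $e^{ia\Delta\mathcal X}$. Here $\Delta\mathcal X$ is the change of $\mathcal X=\sum_iu(x^i)$, computed in local coordinates. Since $\|\hat H''\|\le CL^{12}$, replacing $W|0\rangle$ by $\varphi$ costs $O(L^{-88})$. With $w$ evaluated in $\varphi$,
$$2\hat K\le\sum_{\kappa\ne\kappa'}(\Delta\mathcal X)^2w(\kappa,\kappa')+J\sum_Z\|h_Z\|\big\langle({\rm osc}_Z\mathcal X)^2\big\rangle_\varphi+CL^{-88}.\tag{19}$$

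Split a hop into a displacement at fixed $\beta$ and a change of $\beta$. If either configuration is regular, perform the displacement with its $\beta$. By (c), this leaves $\mathcal X$ unchanged. If both are irregular, the displacement changes $\mathcal X$ by at most 2. The change of $\beta$, if any, contributes at most $CMk/b$. By Lemmas 2 and 4 and eq. (17), the first sum in (19) is at most
$$CMe^{-2\lambda k}+CM^2k^2b^{-2}\langle T\rangle_\varphi\le CMe^{-2\lambda k}+CM^4k^2J.$$

For the second sum, (a) and (b) give
$${\rm osc}_Z\mathcal X\le2r_ZM_Z+CMk\,r_Z^2b^{-1}I_Z.$$
Here $I_Z=1$ if $Z$ meets a cell whose center is within $R+r_Z$ of a hole and which has $\nu_Q<2\theta+r_Z^2/b^2$. Otherwise $I_Z=0$, since no relevant radius can change.

The term $2r_ZM_Z$ contributes at most $CJM$. If $I_Z=1$ and $r_Z^2\le\theta b^2$, the cell in question contributes at least $e^{-2}$ to $\mathcal N$. Larger squares are controlled by the decay in (8). Thus
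$$\sum_Zr_Z^4\|h_Z\|I_Z\le Cb^2\mathcal N+CMR^2b^{-13}\le Cb^2\mathcal N+CM.$$
By (17), the exchange contribution to (19) is at most $CM^4k^2J$. We obtain
$$\hat K\le CM\left(e^{-2\lambda k}+M^3k^2J\right).\tag{20}$$

By (12), the condition $L\ge5R$ holds when $k\le c_2\sqrt{\delta_*/\delta}$, for a constant $c_2>0$. Taking $k=\min\{c_2\sqrt{\delta_*/\delta},\lambda^{-1}\ln U\}$ in (20) and using (4) proves (1). ∎

*Proof of Theorem 2.* For $L\le U^s$ we take $W=W_0$, with $l$ in (9) so large that $Y_1(a)$ and its first two derivatives have norm at most $L^{-101}$.

In a sector with $N_d\ge1$, there are $M+2N_d$ sites that are not singly occupied. Separating the terms that touch them, as in Lemma 3, gives $Y_0\ge JE^0-C(M+2N_d)$. By (14), $UN_d+Y_0\ge E+3U/4$ on these sectors. Let $\Pi$ be the spectral projector of $H_1$ on energies up to $E+U/2$. The separation of the two spectra implies
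$$\|(1-P)\Pi\|\le4\|Y_1\|/U\le L^{-100}.\tag{21}$$
Thus $W_0$ has all the properties in Lemma 1, and the estimates above apply to it.

The operator $\Gamma^{(0)}=W_0'(0)W_0^\dagger$ is a sum of terms of bounded range and norm $O(1/U)$. On the support of each term, the boundary twist can be gauged away. Consider the particle–hole transformation
$$\prod_x\exp\big[\tfrac\pi2(-1)^{x_1+x_2}(\Delta_x^\dagger-\Delta_x)\big].$$
It reverses $a$, preserves $(n_x-1)^2$, and is the identity on singly occupied sites. We may carry out Step 1 with the equivalent interaction $\frac U2\sum_x(n_x-1)^2$, so that every gate is covariant under this transformation. Each term of $\Gamma^{(0)}$ is then odd, and its block between singly occupied states vanishes. Hence $\|P\Gamma^{(0)}P\|\le CM/U$. By (21), the choice $\mathcal W=W_0(a)$ has $\gamma\le CM/U$.

For this choice, derivatives of $h_Z(a)$ vanish unless $Z$ contains a hole. Therefore
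$$\hat K=M-\tfrac12\sum_{e\parallel e_1}\langle T_e\rangle_\varphi+O(JM)=M\big[1+O(\sqrt J)\big].$$

To bound the current, note that $(\bar n_x-\bar n_y)T_e=\bar n_x-\bar n_y+V_e-V_e^\dagger$. The density differences cancel when summed around the torus, so
$$\sum_{e\parallel e_1}(V_e-V_e^\dagger)=\sum_{e\parallel e_1}(\bar n_x-\bar n_y)T_e.$$
We have $\sum_{e\parallel e_1}(\bar n_x-\bar n_y)^2\le2M$ and $T_e^2\le2T_e$. By the Schwarz inequality, this operator applied to $\varphi$ has squared norm at most $4M\langle T\rangle_\varphi$. The exchange terms add $O(JM)$ to the norm. Hence $\sum_n|\hat j_n|^2\le CM^2\sqrt J$, and (5) proves (2).

Finally take $\mathcal W=e^{iaF}W_0(a)$. By (a), $\gamma\le CMR$. Equations (6), (12) and (20) give
$$N(\omega)\le C\delta\,(e^{-2\lambda k}+k^2v).$$
The choice $k=\min\{c_2\sqrt{\delta_*/\delta},\lambda^{-1}\ln(1/v)\}$ is admissible for small $\lambda$, because $1/U\le v\le1/2$. It proves (3). ∎

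The contrast with one dimension observed in Ref. 3 is located in Lemma 2. On an open chain, a hole cannot permute the spins, so its kinetic energy does not constrain them. There the low-frequency response at large $U$ is almost fully coherent [19].

Two limitations should be stated. The constants have not been evaluated, so nothing is claimed at $U/t=16$. Also, the number of holes is bounded by a power of $U/t$, so the thermodynamic limit at fixed $\delta>0$ is not covered and $z$ is not determined. Phase separation is expected in that limit at large $U$ [20]. The theorems do show that a concave $D(\delta)$ obtained from a fixed number of holes need not measure a critical exponent, since self-trapping alone produces a decrease faster than any power.

To summarize, a few holes in the strongly coupled 2D Hubbard model carry a sub-gap optical weight $t\delta$ to leading order. On large lattices, the coherent part is at most of order $J\delta\ln^2(t/J)$ at fixed $M$. The rest forms a mid-gap band at frequencies of order $\sqrt{tJ}$.

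**References**

1. M. Imada, A. Fujimori and Y. Tokura: Rev. Mod. Phys. **70** (1998) 1039.
2. E. Dagotto, A. Moreo, F. Ortolani, J. Riera and D. J. Scalapino: Phys. Rev. B **45** (1992) 10107.
3. H. Nakano and M. Imada: cond-mat/9902235.
4. H. Tsunetsugu and M. Imada: cond-mat/9805002.
5. T. Tohyama *et al.*: cond-mat/0505404.
6. H. Nakano, Y. Takahashi and M. Imada: cond-mat/0701735.
7. D. Kim and K. Held: arXiv:2608.21284.
8. T. Grover: arXiv:2612.19847.
9. Y. Nagaoka: Phys. Rev. **147** (1966) 392; H. Tasaki: Prog. Theor. Phys. **99** (1998) 489.
10. E. L. Nagaev: JETP Lett. **6** (1967) 18; S. R. White and I. Affleck: Phys. Rev. B **64** (2001) 024411.
11. E. H. Lieb and R. Seiringer: J. Stat. Phys. **180** (2020) 23.
12. H. Eskes, A. M. Oleś, M. B. J. Meinders and W. Stephan: Phys. Rev. B **50** (1994) 17980.
13. W. Kohn: Phys. Rev. **133** (1964) A171.
14. A. J. Leggett: Phys. Rev. Lett. **25** (1970) 1543; A. Paramekanti, N. Trivedi and M. Randeria: Phys. Rev. B **57** (1998) 11639.
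15. A. H. MacDonald, S. M. Girvin and D. Yoshioka: Phys. Rev. B **37** (1988) 9753.
16. S. Bravyi, M. B. Hastings and S. Michalakis: J. Math. Phys. **51** (2010) 093512.
17. M. B. Hastings and T. Koma: Commun. Math. Phys. **265** (2006) 781.
18. S. Agmon: *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
19. H. J. Schulz: Phys. Rev. Lett. **64** (1990) 2831; C. A. Stafford and A. J. Millis: Phys. Rev. B **48** (1993) 1409.
20. P. B. Visscher: Phys. Rev. B **10** (1974) 943; V. J. Emery, S. A. Kivelson and H. Q. Lin: Phys. Rev. Lett. **64** (1990) 475.
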